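\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\Zl}{\overline{\mathbb{Z}}_\ell}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Kc}{K^{\mathrm{conn}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\uG}{\underline{G}}
\newcommand{\hG}{\widehat{\underline{G}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Nm}{\mathrm{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
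\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Component groups of mod $\lambda$ monodromy groups]{Component groups of mod $\lambda$ monodromy groups beyond the geometric case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{\rho_\lambda\}_\lambda$ be a semisimple compatible system of a number field, with coefficients in any number field, and let $\bG_\lambda$ be the algebraic monodromy group of $\rho_\lambda$. With no further hypothesis, we construct the full algebraic envelope $\hG_\lambda$ of the mod $\lambda$ image for large $\ell$, and we prove that it is a subgroup of the reduction of $\bG_\lambda$ meeting every semisimple conjugacy class. If the tame inertia weights are bounded, as in every weakly compatible system, then $\pi_0(\hG_\lambda)\simeq\pi_0(\bG_\lambda)$, and the same holds for all subrepresentations of any fixed tensor construction. Dai and Hui had obtained this isomorphism for $\Q_\ell$-valued systems arising from geometry. In their setting we show that it holds once $\ell$ exceeds a power of the product $N$ of the bad primes, and a power of $\log N$ given a zero-free half-plane for Hecke $L$-functions.
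\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compatible systems}
Let $K$ and $E\subset\Qb$ be number fields. For a finite place $\lambda$ of $E$, write $\ell$ for its residue characteristic and fix an embedding $\iota_\lambda:\Qb\to\Ql$ inducing $\lambda$. By a \emph{semisimple compatible system} we mean a family of continuous semisimple representations
$$\{\rho_\lambda:\Gal_K\to\GL_n(\Ql)\}_\lambda$$
together with a finite set $S$ of finite places of $K$ and monic polynomials $P_v\in E[T]$ for $v\notin S$, such that at each $v\notin S$ prime to $\ell$, the representation $\rho_\lambda$ is unramified and Frobenius has characteristic polynomial $\iota_\lambda(P_v)$. Write $\bar\rho_\lambda^{\sss}:\Gal_K\to\GL_n(\Fl)$ for the semisimplified reduction.

We say that the \emph{tame inertia weights of $\bar\rho_\lambda^{\sss}$ are bounded by $w$} if, for each $v\mid\ell$, every Jordan--H\"older factor of its restriction to the inertia group $I_v$ has the form
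\begin{equation}\label{tame}
\theta_m^{a_0+a_1\ell+\cdots+a_{m-1}\ell^{m-1}},\qquad |a_j|\le w,
\end{equation}
where $\theta_m:I_v\twoheadrightarrow\F_{\ell^m}^\times$ is a fundamental character of some level $m$. The system has \emph{bounded tame inertia weights} if one $w$ works for all large $\ell$. By Fontaine--Laffaille theory \cite{FL82}, this is true of every weakly compatible system in the sense of \cite[\S5.1]{BLGGT14}.

Following \cite{DH24}, the system \emph{arises from geometry} if $E=\Q$ and each $\rho_\ell$ is a subquotient of
\begin{equation}\label{geom}
\textstyle\bigoplus_{i}H^{w_i}_{\text{\'et}}(Y_{i,\overline K},\Q_\ell(m_i))
\end{equation}
for finitely many fixed smooth projective varieties $Y_i/K$ and integers $w_i,m_i$. Such systems also have bounded tame inertia weights \cite{FL82,Fa89}.

\subsection{Algebraic monodromy groups and full algebraic envelopes}
Let $\bG_\lambda$ be the Zariski closure of $\Gamma_\lambda:=\rho_\lambda(\Gal_K)$, and put $\bar\Gamma_\lambda:=\bar\rho_\lambda^{\sss}(\Gal_K)$. The starting point is a theorem of Serre, which needs no local hypothesis.

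\begin{thm}[\cite{Se81a}; see also {\cite[Lemma 5.3.1]{BLGGT14}}]\label{Serre}
The finite Galois extension $\Kc/K$ cut out by $\Gal_K\to\pi_0(\bG_\lambda)$ does not depend on $\lambda$.
\end{thm}

Since $\bar\Gamma_\lambda$ is finite, a mod $\lambda$ version requires a substitute for the Zariski closure. Extending Serre's work on abelian varieties \cite{Se86}, Hui \cite{Hu15,Hu23} attached connected reductive groups $\uG_\ell\subset\GL_{n,\F_\ell}$, the \emph{algebraic envelopes}, to $\Q_\ell$-valued systems satisfying two local conditions: bounded tame inertia weights, and uniform potential semistability away from $\ell$. Dai and Hui studied the \emph{full} algebraic envelope $\bar\Gamma_\ell\cdot\uG_\ell$ and proved the following.

\begin{thm}[{\cite[Theorem 1.3]{DH24}}]\label{DH}
If a semisimple compatible system $\{\rho_\ell\}_\ell$ arises from geometry, then $\Gal_K\to\pi_0(\bar\Gamma_\ell\cdot\uG_\ell)$ cuts out $\Kc$ for all large $\ell$.
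\end{thm}

We use a definition that involves no local condition. Let $k$ be an algebraically closed field and $\Delta\subset\GL_n(k)$ a subgroup. Denote by $\Delta^{[d]}\subset\GL_n(k)$ the common zero set of those polynomials of degree at most $d$ in the matrix entries that vanish on $\Delta$. It is an algebraic group (Lemma \ref{group}). We say that a family of groups $\Delta_i\subset\GL_{n_i}(\overline\F_{\ell_i})$ has \emph{full algebraic envelopes} $H_i$ if there is a $d_0$ such that, for each $d\ge d_0$,
\begin{equation}\label{env}
\Delta_i^{[d]}=H_i\quad\text{whenever $\ell_i$ is large in terms of $d$.}
\end{equation}
This determines $H_i$ for large $\ell_i$. The envelope of $\bar\Gamma_\lambda$ is denoted by $\hG_\lambda$, and $K_\lambda/K$ is the extension cut out by $\Gal_K\to\pi_0(\hG_\lambda)$. Under Hui's conditions, $\hG_\ell=\bar\Gamma_\ell\cdot\uG_\ell$ (Proposition \ref{agree}).

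\subsection{Main results}
Fix an algebraic representation $\tau$ of $\GL_{n,\Q}$, for instance the standard one. Our first theorem removes from Theorem \ref{DH} the geometric origin, the potential semistability and the restriction on the coefficients. It also covers subrepresentations, which are not known to lie in compatible systems.

\begin{thm}\label{main}
Let $\{\rho_\lambda\}_\lambda$ be a semisimple compatible system with bounded tame inertia weights. The following assertions hold for all large $\ell$.
\begin{enumerate}[(i)]
\item We have $K_\lambda=\Kc$, and $\pi_0(\hG_\lambda)\simeq\Gal(\Kc/K)\simeq\pi_0(\bG_\lambda)$.
\item Let $\sigma$ be any subrepresentation of $\tau\circ\rho_\lambda$, let $\bG_\sigma$ be its algebraic monodromy group, and let $\hG_\sigma$ be the full algebraic envelope of $\bar\sigma^{\sss}(\Gal_K)$. Then the maps $\Gal_K\to\pi_0(\bG_\sigma)$ and $\Gal_K\to\pi_0(\hG_\sigma)$ are surjective and have the same kernel.
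\end{enumerate}
\end{thm}

This rests on a comparison of the groups themselves, valid for every system. Up to conjugation, the $\bG_\lambda$ are base changes of finitely many groups over $\Qb$ (Lemmas \ref{finite} and \ref{Xs}). Hence, for large $\ell$, the group $\bG_\lambda$ has a \emph{reduction} $\overline\bG_\lambda\subset\GL_{n,\Fl}$ with the same root datum and the same component group.

\begin{thm}\label{structure}
Let $\{\rho_\lambda\}_\lambda$ be any semisimple compatible system. The full algebraic envelopes $\hG_\lambda$ and $\hG_\sigma$ exist, and the following assertions hold for all large $\ell$.
\begin{enumerate}[(i)]
\item In suitable coordinates, $\hG_\lambda$ is a reductive subgroup of $\overline\bG_\lambda$, and every semisimple element of $\overline\bG_\lambda$ is conjugate under $\overline\bG{}_\lambda^\circ$ to an element of $\hG_\lambda$.
\item We have $\Kc\subset K_\lambda$, with equality if and only if $K_\lambda/K$ is unramified above $\ell$.
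\end{enumerate}
\end{thm}

Next we bound the exceptional primes. Let $X$ be the variety of characteristic polynomials of elements of $\bG_\lambda$, which is independent of $\lambda$. The integer $d_0$ in \eqref{env} will depend only on $X$ and $\tau$. To speak of a single $\lambda$, we fix any $d\ge d_0$ and use \eqref{env} as the definition of the envelopes. One part of the result involves the following statement.
\begin{enumerate}
\item[(Z)] There is a $\beta<1$ such that no finite order Hecke $L$-function of any number field has a zero with $\operatorname{Re}s>\beta$.
\end{enumerate}
The generalized Riemann hypothesis implies (Z). It is also Theorem 17.1 of the recent preprint \cite{Li26}; see \cite{OA26} for the fields $\Q$ and $\Q(\sqrt{-3})$. We keep (Z) as an explicit hypothesis, and it enters only Theorem \ref{bound}(ii).

\begin{thm}\label{bound}
Let $\{\rho_\lambda\}_\lambda$ be a semisimple compatible system such that, for all $v\notin S$, the roots of $P_v$ have absolute logarithmic height at most $w\log\Nm v$. Let $N$ be the product of the primes that equal $2$, ramify in $K$, or lie below $S$. There is a constant $c$, depending only on $X,[K:\Q],[E:\Q],w,\tau,d$ (and on $\beta$ in case (ii)), such that the conclusions of Theorems \ref{main} and \ref{structure} hold at $\lambda$ in each of the following cases:
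\begin{enumerate}[(i)]
\item $\ell>N^c$, and the tame inertia weights of $\bar\rho_\lambda^{\sss}$ are bounded by $w$;
\item $\ell>(2\log N)^c$, and {\rm(Z)} holds.
\end{enumerate}
Suppose that the system arises from geometry and that $S$ contains the places of bad reduction of the $Y_i$. Then the hypotheses on heights and tame inertia weights are automatic, and the dependence of $d_0$ and $c$ on $X$ and $w$ can be replaced by a dependence on $n$ and $\max_i(w_i+|m_i|)$.
\end{thm}

Case (ii) has no local hypothesis at any place. The constant $c$ comes from a compactness argument and is not made explicit. Combined with known results on the identity component, our theorems often determine the whole disconnected envelope. We write $G^{\der}:=[G^\circ,G^\circ]$.

\begin{cor}\label{cor}
Let $\{\rho_\lambda\}_\lambda$ be any semisimple compatible system.
\begin{enumerate}[(i)]
\item For all $\lambda$ above a set of primes of Dirichlet density one, $\hG_\lambda=\overline\bG_\lambda$ and $K_\lambda=\Kc$.
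\item For the cohomology of an abelian variety, and for $H^2$ of a hyperk\"ahler variety, $\hG_\ell=\overline\bG_\ell$ for all large $\ell$.
\item For a system arising from geometry, $\hG_\ell/\hG{}_\ell^{\der}\to\overline\bG_\ell/\overline\bG{}_\ell^{\der}$ is an isomorphism for all large $\ell$.
\end{enumerate}
\end{cor}

We leave two questions open. The first is whether $\hG_\lambda=\overline\bG_\lambda$ for all large $\ell$ in general. By Theorem \ref{structure} this is an equality of dimensions, which for $\Q_\ell$-valued systems would follow from Larsen's maximality conjecture \cite{La95}. The second is whether $K_\lambda=\Kc$ for all large $\ell$ when neither the weights nor the heights are bounded. Remark \ref{example} shows that this is not a formal consequence of compatibility.

\subsection{Connections to earlier works}
The closest work is \cite{DH24}. There, Frobenius tori give a surjection $\pi_0(\bG_\ell)\to\pi_0(\hG_\ell)$ through \cite[Theorem 4.5]{HL20} and \cite[Proposition 3.14]{Hu23}; this step uses geometry. Injectivity is then proved by counting points, which requires $\bar\Gamma_\ell$ to have bounded index in $\hG_\ell(\F_\ell)$. We obtain a surjection in the opposite direction from an inclusion of groups, and need neither input. Corollary \ref{cor}(iii) is a mod $\ell$ counterpart of the theorem of B\"ockle and Hui \cite{BH26} that $\bG_\lambda/\bG_\lambda^{\der}$ is independent of $\lambda$. For geometric monodromy over function fields, where much more is known, see \cite{CHT17,BGP19}.

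Several of our tools are borrowed. Serre's treatment of normalizers of Cartan subgroups for elliptic curves \cite[\S4.2]{Se72}, \cite[\S8.4]{Se81b} is the model for the use of ramification at $\ell$ and for the shape of our bounds. Tame inertia tori and Frobenius tori are also due to him \cite{Se86,Se81a}. Varieties of characteristic polynomials come from \cite{Se81a,LP92}, and the approximation of finite linear groups by algebraic groups through a compactness argument is in the spirit of Larsen--Pink \cite{LP11}. Bruhat--Tits theory is used as in the connected case \cite{La95,HL20}. Lemma \ref{faltings} adapts the finiteness lemma of Faltings \cite{Fa83}.

\subsection{Outline of the article}
Section 2 is group theoretic; its main result, Theorem \ref{envelope}, describes the envelope of a sufficiently generic subgroup of a reductive group in large characteristic. In section 3 we deduce a criterion for $K_\lambda=\Kc$ in terms of finitely many $P_v$, and prove Theorems \ref{main} and \ref{structure} and Corollary \ref{cor}. Theorem \ref{bound} is proved in section 4.

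\section{Envelopes of subgroups of reductive groups}

Reductive groups are not assumed to be connected. Algebraic groups over algebraically closed fields are identified with their groups of points.

\subsection{Varieties of characteristic polynomials}
Let $\chi:\GL_n\to\mathbb A^{n-1}\times\mathbb G_m$ send a matrix to the coefficients $\alpha=(\alpha_1,\dots,\alpha_n)$ of its characteristic polynomial. Its restriction to the diagonal torus $D_n$ is finite. In this subsection $F\supset\Qb$ is an algebraically closed field. The first lemma is classical.

\begin{lem}\label{cartan}
Let $G\subset\GL_{n,F}$ be reductive, $C$ a component of $G$, and $g\in C$ a semisimple element. Let $T_g$ be a maximal torus of $Z_G(g)^\circ$. Then every semisimple element of $C$ is $G^\circ$-conjugate to an element of $gT_g$. The set $\chi(C)$ is closed and irreducible of dimension $\dim T_g$. In particular, $\dim\chi(G)=\dim\chi(G^\circ)$ is the rank of $G$.
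\end{lem}

\begin{proof}
By \cite[Theorem 7.5]{St68}, a semisimple element of $G$ normalizes a Borel subgroup of $G^\circ$ and a maximal torus in it. Let $(B,T)$ be such a pair for $g$. If $g'\in C$ is semisimple, then a $G^\circ$-conjugate of $g'$ normalizes $(B,T)$, and so lies in $gT$. The element $g$ permutes the weights of $T$ on $F^n$, so it acts on $T$ with finite order. Hence $T=T_1\cdot\{g^{-1}tgt^{-1}:t\in T\}$, where $T_1=Z_T(g)^\circ$. Every element of $gT$ is therefore $T$-conjugate to an element of $gT_1$. As $T_1$ is $Z_G(g)^\circ$-conjugate to a subtorus of $T_g$, the first assertion follows.

Unipotent elements lie in $G^\circ$, so $C$ contains the semisimple part of each of its elements. Thus $\chi(C)=\chi(gT_g)$, and $gT_g$ is conjugate to a closed irreducible subset of $D_n$.
\end{proof}

\begin{lem}\label{finite}
Every reductive subgroup of $\GL_{n,F}$ is conjugate to one defined over $\Qb$. For a given $X$, the reductive subgroups $G$ with $\chi(G)=X$ form finitely many conjugacy classes.
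\end{lem}

\begin{proof}
Conjugate a maximal torus $T$ of $G$ into $D_n$. The connected center $Z$ of $G^\circ$ is then a subtorus of $D_n$. The group $G^{\der}$ is the image of a simply connected semisimple group of dimension at most $n^2$ in the centralizer $\prod_j\GL_{n_j}$ of $Z$. So, given $Z$, there are finitely many possibilities for $G^\circ$ up to conjugacy, all defined over $\Qb$. Given $G^\circ$, the group $\pi_0(G)$ is a finite subgroup of the linear algebraic group $N_{\GL_n}(G^\circ)/G^\circ$. In characteristic zero, the conjugacy classes of homomorphisms from a fixed finite group to a linear algebraic group are open in the variety of all homomorphisms \cite{We64}. They are thus finite in number, and each has a point over $\Qb$. This proves the first assertion. For the second, it remains to control $Z$ and $|\pi_0(G)|$ in terms of $X$.

Put $Y=D_n\cap\chi^{-1}(X)$, and let $y$ be the number of its irreducible components. Since $\dim Y=\dim T$, the torus $T$ is one of them. The roots of $G^\circ$ are restrictions of characters $t_i/t_j$ of $D_n$, and $Z$ is the identity component of their common kernel in $T$. This leaves finitely many possibilities for $Z$.

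Each component of $G$ contains a semisimple element $g$ normalizing $T$, and $g^{n!}$ centralizes $T$. The group generated by $g^{n!}$ and $T$ can be conjugated into $D_n$, and its cosets modulo $T$ then become distinct irreducible components of $Y$. So $g^{n!}$ has order at most $y$ modulo $T$, and the exponent of $\pi_0(G)$ is bounded. Jordan's theorem, applied in a faithful representation of $N_{\GL_n}(G^\circ)/G^\circ$, now bounds its order.
\end{proof}

For $X$ defined over $\Qb$, we fix a finite set $\cF(X)$ of representatives over $\Qb$ of these conjugacy classes. By the lemma, it serves for every $F$.

\subsection{Reduction of compact subgroups}\label{models}
Let $G\subset\GL_{n,\Qb}$ be reductive, and let $R$ be a finite set of representations of $G$ containing the inclusion into $\GL_n$. Spread $G$ out to a smooth closed subgroup scheme $\cG\subset\GL_n$ over the ring of integers of a number field with finitely many primes inverted. We arrange that $\cG^\circ$ is split reductive, that $\cG$ is a disjoint union of translates of $\cG^\circ$ indexed by $\pi_0(G)$, and that each $r\in R$ extends to a morphism from $\cG$ to a similar model of $r(G)$.

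For large $\ell$ and an embedding $\iota:\Qb\to\Ql$, we obtain reductions $\bar G$, $\bar C$, $\bar r$ over $\Fl$, where $C$ is any component of $G$. There are natural identifications
\begin{equation}\label{pi0}
\pi_0(\bar G)=\pi_0(G),\qquad \pi_0(\bar r(\bar G))=\pi_0(r(G)).
\end{equation}
We always take $\ell>|\pi_0(G)|$.

\begin{prop}\label{integral}
Let $\ell$ be large in terms of $G$ and $R$. Every compact subgroup $\Gamma\subset G(\Ql)$ is $G^\circ(\Ql)$-conjugate to a subgroup of $\cG(\Zl)$ whose image $\Delta$ in $\bar G$ acts semisimply through every $\bar r$, $r\in R$.
\end{prop}

\begin{proof}
By Baire's theorem, $\Gamma\subset G(M)$ for a finite extension $M/\Q_\ell$, over which $G^\circ$ may be assumed split. The group $G(M)$ acts on the Bruhat--Tits building of $G^{\der}$ over $M$, compatibly with finite extensions of $M$ \cite[\S2]{Ti79}. Let $x_0$ be the hyperspecial point with stabilizer $\cG^{\der}(\mathcal O_M)$ in $G^{\der}(M)$. Its $\Gamma$-orbit is finite, so $\Gamma$ has a fixed point, and hence fixes the barycenter $x$ of a facet. After conjugation, $x$ lies in the apartment of the split maximal torus of $\cG^{\der}$, and $x-x_0$ is a rational cocharacter. Over a ramified extension of $M$, an element of this torus moves $x_0$ to $x$. So we may assume that $\Gamma$ fixes $x_0$.

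Let $Z$ be the connected center of $G^\circ$. Write $\gamma\in\Gamma$ as $zgu$ with $z\in Z(\Ql)$, $g\in G^{\der}(\Ql)$ and $u\in\cG(\Zl)$. Since $\gamma,z,u$ fix $x_0$, so does $g$, and $g$ is integral. Thus $\Gamma\subset Z(\Ql)\cG(\Zl)$. The map $\gamma\mapsto z$ is a cocycle with values in the $\Q$-vector space $Z(\Ql)/Z(\Zl)$. It is inflated from a finite quotient of $\Gamma$, so it is a coboundary. After conjugation by an element of $Z(\Ql)$, we have $\Gamma\subset\cG(\Zl)$.

Among such conjugates, choose one for which the finite group $\Delta$ has minimal order. Suppose that $\Delta$ has a normal $\ell$-subgroup $U\ne1$. Then $U\subset\bar G^\circ$. By Borel--Tits \cite{BT71}, there is a parabolic subgroup $P\subset\bar G^\circ$ with $U\subset R_u(P)$ that is stable under every automorphism of $\bar G^\circ$ preserving $U$. In particular, $\Delta$ normalizes $P$. Conjugating by $\cG^\circ(\Zl)$, we may assume that $P$ contains the reduction $T$ of the split maximal torus of $\cG^\circ$.

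Let $\mu$ be the sum of the coroots of the roots of $T$ in $R_u(P)$, so that $P$ is the parabolic subgroup attached to $\mu$. We have $N_{\bar G}(P)=P\cdot(N_{\bar G}(P)\cap N_{\bar G}(T))$, and the second factor fixes $\mu$. Hence
$$\delta\longmapsto\lim_{t\to0}\mu(t)\delta\mu(t)^{-1}$$
is a well-defined homomorphism on $\Delta$, and it kills $U$. Lift $\mu$ to $\cG^\circ$ and diagonalize it in an integral basis. The matrix entries of negative $\mu$-weight of the elements of $\Gamma$ lie in the maximal ideal of the integers of one finite extension of $\Q_\ell$. So if $t\in\Zl$ has small positive valuation, then $\mu(t)\Gamma\mu(t)^{-1}$ lies in $G(\Ql)\cap\GL_n(\Zl)=\cG(\Zl)$, and its reduction is the image of the above homomorphism. This contradicts minimality.

Thus $\Delta$ has no nontrivial normal $\ell$-subgroup. By Guralnick \cite[Theorem A]{Gu99}, a faithful representation of such a group of dimension at most $\ell-2$ in characteristic $\ell$ is semisimple. Apply this to $\bigoplus_{r\in R}\bar r$.
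\end{proof}

\subsection{Envelopes of generic subgroups}

\begin{lem}\label{group}
For any subgroup $\Delta\subset\GL_n(k)$, the set $\Delta^{[d]}$ is a closed subgroup. Its formation commutes with conjugation.
\end{lem}

\begin{proof}
Let $I$ be the finite-dimensional space of polynomials of degree at most $d$ vanishing on $\Delta$. If right translation by $g$ preserves $I$, evaluation at $1$ shows that $g\in\Delta^{[d]}$. Conversely, let $g\in\Delta^{[d]}$ and $f\in I$. Since $I$ is stable under left translation by $\Delta$, we have $f(\delta g)=0$ for all $\delta\in\Delta$. So $\Delta^{[d]}$ is the stabilizer of $I$ under right translation. Finally, conjugation preserves degrees.
\end{proof}

Keep $G$ and $R$ as in \S\ref{models}, and put $X=\chi(G)$. By Lemma \ref{finite} we can choose the following.
\begin{itemize}
\item An integer $c_0$ bounding the number of components of every group in $\cF(X)$.
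\item An integer $d_0$ such that, for each $r\in R$, every group in $\cF(\chi(r(G)))$ is cut out of its general linear group by polynomials of degree at most $d_0$.
\item A polynomial $f_0\in\Z[\alpha]$ that is not identically zero on $\chi(G^\circ)$, but vanishes on $\chi(D)$ whenever $D$ is a component of a group in $\cF(X)$ and $\dim\chi(D)<\dim X$.
\end{itemize}
For the last item, note that the union of the Galois conjugates of these $\chi(D)$ is defined over $\Q$ and has smaller dimension than $\chi(G^\circ)$.

Given $\Phi\subset\Z[\alpha]$, call a subgroup $\Delta\subset\bar G$ \emph{$\Phi$-generic} if, for every component $C$ of $G$ and every $f\in\Phi$ not identically zero on $\chi(C)$, there is a $\delta\in\Delta\cap\bar C$ with $f(\chi(\delta))\neq0$.

\begin{thm}\label{envelope}
For each $d\ge d_0$ there are a constant $c$ and a finite set $\Phi\subset\Z[\alpha]$ with the following property. Let $\ell>c$, let $\iota:\Qb\to\Ql$ be an embedding, and let $\Delta\subset\bar G$ be a $\Phi$-generic subgroup acting semisimply on $\Fl^n$. Then $H:=\Delta^{[d_0]}$ satisfies the following.
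\begin{enumerate}[(i)]
\item The group $H$ lies in $\bar G$ and is $\GL_n$-conjugate to the reduction of a member of $\cF(X)$. In particular, it is reductive, has the same rank as $G$, and has at most $c_0$ components. Each component meets $\Delta$.
\item Every semisimple element of $\bar G$ is $\bar G^\circ$-conjugate to an element of $H$.
\item The function $f_0\circ\chi$ vanishes on $(H\cap\bar G^\circ)\smallsetminus H^\circ$.
\item For all $r\in R$, we have $\bar r(\Delta)^{[d]}=\bar r(H)$. In particular, $\Delta^{[d]}=H$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose not, and exhaust $\Z[\alpha]$ by finite sets $\Phi_1\subset\Phi_2\subset\cdots$. For each $i$ there are $\ell_i>i$, an embedding $\iota_i$, and a $\Phi_i$-generic group $\Delta_i$ acting semisimply, for which the conclusion fails. Fix a nonprincipal ultrafilter on the indices; ``almost all'' refers to it. The ultraproduct $k$ of the $\overline\F_{\ell_i}$ is algebraically closed of characteristic zero, and the $\iota_i$ induce an embedding $\Qb\to k$. The $k$-points of an affine variety over $\Qb$ form the ultraproduct of the point sets of its reductions.

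Let $\Delta_\infty\subset G(k)$ be the ultraproduct of the $\Delta_i$, and let $H_\infty$ be its Zariski closure. A $\Delta_\infty$-stable subspace of $k^n$ is an ultraproduct of $\Delta_i$-stable subspaces, so it has a stable complement. Hence $H_\infty$ is reductive.

Let $C$ be a component of $G$. We claim that $H_\infty$ has a component $D\subset C$ with $\chi(D)=\chi(C)$. If not, then by Lemmas \ref{cartan} and \ref{finite}, the closed set $\chi(H_\infty\cap C)$ is defined over $\Qb$, and is empty or has smaller dimension than $\chi(C)$. Taking the union of its Galois conjugates, we find an $f\in\Z[\alpha]$ that vanishes on it but not on $\chi(C)$. Since $f\in\Phi_i$ for large $i$, genericity gives an element of $\Delta_\infty\cap C$ at which $f\circ\chi\ne0$. This contradiction proves the claim.

Choose a semisimple $h\in D$ and a maximal torus $T_h$ of $Z_{H_\infty}(h)^\circ$. By Lemma \ref{cartan} for $H_\infty$, we have $\dim T_h=\dim\chi(C)$. By the same lemma for $G$, the torus $T_h$ is therefore maximal in $Z_G(h)^\circ$, and every semisimple element of $C$ is $G^\circ$-conjugate into $hT_h\subset H_\infty$. This is the analogue of (ii) over $k$.

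It follows that $\chi(r(H_\infty))=\chi(r(G))$ for all $r\in R$. So $r(H_\infty)$ is conjugate to a member of $\cF(\chi(r(G)))$, and is cut out by polynomials of degree at most $d_0$. Since it is the Zariski closure of $r(\Delta_\infty)$,
\begin{equation}\label{stable}
r(\Delta_\infty)^{[e]}=r(H_\infty)\qquad\text{for all }e\ge d_0.
\end{equation}

Now let $D'\subset G^\circ$ be a component of $H_\infty$ with $\dim\chi(D')=\dim X$. For a semisimple $h\in D'$, a maximal torus $T_h$ of $Z_{H_\infty}(h)^\circ$ is then a maximal torus of $G^\circ$. Thus $h\in Z_{G^\circ}(T_h)=T_h$, and $D'=H_\infty^\circ$. By the choice of $f_0$, the function $f_0\circ\chi$ vanishes on all the other components of $H_\infty\cap G^\circ$. This is the analogue of (iii).

For fixed $e$, membership in $\Delta^{[e]}$ is a first order condition in the language of fields with a predicate for $\Delta$. By \L o\'s's theorem and \eqref{stable}, the group $H_\infty$ is the ultraproduct of the $H_i:=\Delta_i^{[d_0]}$, and (iv) holds for almost all $i$. Write $H_\infty=gH'_kg^{-1}$ with $H'\in\cF(X)$ and $g=(g_i)$. Then $H_i=g_i\bar H'g_i^{-1}$ for almost all $i$, and the components of $H_\infty$ are the ultraproducts of the components of the $H_i$. Since $H_\infty\subset G$ and $\Delta_\infty$ meets each component of $H_\infty$, we get (i) for almost all $i$. Semisimplicity of a matrix is also a first order condition, so (ii) and (iii) hold for almost all $i$. This contradicts the choice of the $\Delta_i$.
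\end{proof}

\section{Comparison of component groups}

\subsection{A criterion}\label{setup}
Let $\{\rho_\lambda\}_\lambda$ be a semisimple compatible system. View each $P_v$ as a point of $\mathbb A^{n-1}\times\mathbb G_m$. For $s\in\Gal_K$, let $C_{s,\lambda}$ be the component of $\bG_\lambda$ containing $\rho_\lambda(s)$; it depends only on the image of $s$ in $\Gal(\Kc/K)$. Theorem \ref{Serre} implies that $\Kc/K$ is unramified outside $S$.

\begin{lem}\label{Xs}
There is a closed subvariety $X_s$ over $\Qb$ whose base change by $\iota_\lambda$ is $\chi(C_{s,\lambda})$ for every $\lambda$. Let $L/K$ be a finite Galois extension containing $\Kc$, and let $f\in\Z[\alpha]$ be not identically zero on $X_s$. Then $f(P_v)\neq0$ for infinitely many $v$ whose Frobenius class in $\Gal(L/K)$ is that of $s$.
\end{lem}

\begin{proof}
The set $\rho_\lambda(s\Gal_L)$ is Zariski dense in $C_{s,\lambda}$. By Chebotarev's theorem, $\chi(C_{s,\lambda})$ is therefore the Zariski closure of the points $\iota_\lambda(P_v)$, where $v$ runs over the places with Frobenius class that of $s$ outside any sufficiently large finite set. The same finite set can be used for any two places $\lambda$. Both assertions follow.
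\end{proof}

Put $X=\bigcup_sX_s$. For $G\in\cF(X)$, let $R$ consist of the inclusion into $\GL_n$ and of representatives of the finitely many isomorphism classes of subrepresentations of $\tau|_G$. Choose $c_0$ and $d_0$ to work for all these $G$, and fix $d\ge d_0$. Then choose $c_1\ge c_0$ and a finite set $\Phi$, containing the polynomials $f_0$, so that Proposition \ref{integral} and Theorem \ref{envelope} hold for all these $G$ when $\ell>c_1$. These choices depend only on $X$, $\tau$ and $d$.

Let $\ell>c_1$. By Lemma \ref{finite} and Proposition \ref{integral}, we may choose coordinates in which $\bG_\lambda$ is the base change of some $G\in\cF(X)$, the representation $\rho_\lambda$ has values in $\cG(\Zl)$, and its reduction is $\bar\rho_\lambda^{\sss}$. By definition, $\overline\bG_\lambda=\bar G$. A subrepresentation $\sigma$ of $\tau\circ\rho_\lambda$ is isomorphic to $r\circ\rho_\lambda$ for some $r\in R$, and then $\bar\sigma^{\sss}=\bar r\circ\bar\rho_\lambda^{\sss}$. Put $H=\bar\Gamma_\lambda^{[d_0]}$, and let $K_\lambda$ be the field cut out by $\Gal_K\to\pi_0(H)$.

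Let $L/K$ be a finite Galois extension containing $\Kc$. We call $\lambda$ \emph{$L$-good} if $\ell>c_1$ and the following holds. For each $s\in\Gal(L/K)$ and each $f\in\Phi$ not identically zero on $X_s$, there is a place $v\notin S$, prime to $\ell$ and unramified in $L$, such that its Frobenius class is that of $s$ and $f(P_v)$ is a unit at $\lambda$. For fixed $L$, Lemma \ref{Xs} shows that all but finitely many $\lambda$ are $L$-good.

\begin{prop}\label{criterion}
Suppose that $\lambda$ is $\Kc$-good.
\begin{enumerate}[(i)]
\item The conclusions of Theorem \ref{envelope} hold for $\Delta=\bar\Gamma_\lambda$. Moreover, $\Kc\subset K_\lambda$, and $\Gal(K_\lambda/K)\simeq\pi_0(H)$ has order at most $c_0$.
\item If $\lambda$ is $L$-good for some $L\supset K_\lambda$, then $K_\lambda=\Kc$.
\item If $K_\lambda=\Kc$, then $\pi_0(\bar r(H))\to\pi_0(\bar r(\bar G))=\pi_0(r(G))$ is bijective for every $r\in R$.
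\end{enumerate}
\end{prop}

\begin{proof}
(i) The Frobenius elements at the places in the definition show that $\bar\Gamma_\lambda$ is $\Phi$-generic, so Theorem \ref{envelope} applies. By its part (i) and \eqref{pi0}, the map $\Gal_K\to\pi_0(\bG_\lambda)$ factors as
$$\Gal_K\twoheadrightarrow\pi_0(H)\twoheadrightarrow\pi_0(\bar G)=\pi_0(\bG_\lambda).$$

(ii) Let $s\in\Gal(L/\Kc)$. The polynomial $f_0$ is not identically zero on $X_s=\chi(G^\circ)$. So $s$ lifts to a Frobenius element whose image $h\in H\cap\bar G^\circ$ satisfies $f_0(\chi(h))\neq0$. Theorem \ref{envelope}(iii) gives $h\in H^\circ$. Thus $s$ is trivial on $K_\lambda$.

(iii) The map is surjective because $H$ meets every component of $\bar G$. The hypothesis means that $H\cap\bar G^\circ=H^\circ$. Let $h\in H$ satisfy $\bar r(h)\in\bar r(\bar G)^\circ=\bar r(\bar G^\circ)$. Then $h\bar G^\circ$ contains an element $x\in\ker\bar r$. The unipotent part of $x$ lies in $\ker\bar r$, and also in $\bar G^\circ$ since $\ell>|\pi_0(G)|$. So we may take $x$ semisimple. By Theorem \ref{envelope}(ii), a $\bar G^\circ$-conjugate $x'$ of $x$ lies in $H$, and it still lies in $h\bar G^\circ\cap\ker\bar r$. Hence $x'^{-1}h\in H^\circ$, and $\bar r(h)\in\bar r(H^\circ)=\bar r(H)^\circ$.
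\end{proof}

\subsection{Proof of Theorem \ref{structure}}
For each $d\ge d_0$, all but finitely many $\lambda$ are $\Kc$-good. By Proposition \ref{criterion}(i) and Theorem \ref{envelope}(iv), the envelopes exist and are given by
\begin{equation}\label{envs}
\hG_\lambda=H,\qquad\hG_\sigma=\bar r(H).
\end{equation}
Assertion (i) and the inclusion $\Kc\subset K_\lambda$ follow as well.

Let $L$ be the compositum of all Galois extensions of $K$ of degree at most $c_0$ that are unramified at the finite places outside $S$. It contains $\Kc$, and it is finite over $K$ by the Hermite--Minkowski theorem. So $\lambda$ is $L$-good for large $\ell$. If $K_\lambda/K$ is unramified above $\ell$, then $K_\lambda\subset L$, and Proposition \ref{criterion}(ii) gives $K_\lambda=\Kc$. The converse holds as soon as no place of $S$ divides $\ell$.\qed

\subsection{Proof of Theorem \ref{main}}

\begin{lem}\label{inertia}
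Suppose that $\lambda$ is $\Kc$-good, that the tame inertia weights of $\bar\rho_\lambda^{\sss}$ are bounded by $w$, and that $\ell\ge2d_0w+2$. Then $K_\lambda/K$ is unramified above $\ell$.
\end{lem}

\begin{proof}
Let $v\mid\ell$. Write $\bar\rho_\lambda^{\sss}(I_v)=J_1\rtimes J$, where $J_1$ is an $\ell$-group and $J$ is cyclic of order prime to $\ell$. Since $\ell>c_0$, we have $J_1\subset H^\circ$. The projection $I_v\to J\subset\GL_n(\Fl)$ is a semisimplification of $\bar\rho_\lambda^{\sss}|_{I_v}$. Replacing a level in \eqref{tame} by a multiple only repeats the digits, so we may use one level $m$ for all the characters. In a suitable basis,
$$J=\{\varphi(x,x^\ell,\dots,x^{\ell^{m-1}}):x\in\F_{\ell^m}^\times\},$$
where $\varphi:\mathbb G_m^m\to D_n$ is given by monomials with exponents in $[-w,w]$.

Let $f$ be a polynomial of degree at most $d_0$ vanishing on $\bar\Gamma_\lambda$. Then $f\circ\varphi$ is a linear combination of monomials $t_0^{b_0}\cdots t_{m-1}^{b_{m-1}}$ with $|b_j|\le d_0w$. Distinct monomials give distinct characters $x\mapsto x^{\sum b_j\ell^j}$ of $\F_{\ell^m}^\times$. Indeed, if integers $e_j$ with $|e_j|\le\ell-2$ are not all zero, then $0<|\sum e_j\ell^j|<\ell^m-1$. Since $f$ vanishes on $J$, linear independence of characters gives $f\circ\varphi=0$. So the connected group $\varphi(\mathbb G_m^m)$ lies in $H=\bar\Gamma_\lambda^{[d_0]}$, and $J\subset H^\circ$.
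\end{proof}

Lemma \ref{inertia} and Theorem \ref{structure}(ii) give $K_\lambda=\Kc$ for large $\ell$. Theorem \ref{main} now follows from \eqref{envs} and parts (i) and (iii) of Proposition \ref{criterion}.\qed

\begin{remark}\label{example}
Theorem \ref{Serre} is valid for any profinite group with a dense set of ``Frobenius elements'' \cite{LP92}. The equality of component groups in Theorem \ref{main}(i) fails in that generality, as a variant of the counterexamples in \cite{LP92} shows.

We construct odd primes $\ell_1<\ell_2<\cdots$. For $\ell=\ell_i$, let $\Gamma_\ell\subset\SL_2(\Z_\ell)$ be the preimage of the group of monomial matrices in $\SL_2(\F_\ell)$. For all other $\ell$, let $\Gamma_\ell=\SL_2(\Z_\ell)$. Given $\ell_1,\dots,\ell_i$, choose finitely many elements of $\prod_{\ell\le\ell_i}\Gamma_\ell$ representing all classes modulo $\prod_{\ell\le\ell_i}\ell^i$, such that the coordinates of each element have a common trace $t\in\Z\smallsetminus\{\pm2\}$. This is possible by the Chinese remainder theorem, since the traces of a nonempty open subset of $\SL_2(\Z_\ell)$ form a set with nonempty interior. Choose $\ell_{i+1}$ so that every $t^2-4$ used so far is a nonzero square modulo $\ell_{i+1}$.

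Each chosen element then extends to an element of $\Pi=\prod_\ell\Gamma_\ell$ with constant trace, and these extensions are dense in $\Pi$. The projections of $\Pi$ form a compatible system with $\bG_\ell=\SL_2$ for all $\ell$. However, for large $i$ the envelope at $\ell_i$ is the normalizer of a maximal torus.
\end{remark}

\subsection{Agreement with the envelopes of Dai and Hui}
The next proposition shows that Theorem \ref{main} contains Theorem \ref{DH}.

\begin{prop}\label{agree}
Let $\{\rho_\ell\}_\ell$ be a $\Q_\ell$-valued semisimple compatible system satisfying Hui's local conditions \cite[Theorem 2.2]{DH24}, for instance one arising from geometry. Then $\hG_\ell=\bar\Gamma_\ell\cdot\uG_\ell$ for all large $\ell$.
\end{prop}

\begin{proof}
We use two facts \cite[Theorem 2.2(ii), Proposition 2.3]{DH24}. First, $\bar\Gamma_\ell\cap\uG_\ell(\F_\ell)$ has bounded index in both $\bar\Gamma_\ell$ and $\uG_\ell(\F_\ell)$. Second, over $\Fl$ the $\uG_\ell$ are conjugate to fibers of finitely many subgroup schemes of $\GL_n$ over a localization of $\Z$. Hence $\bar\Gamma_\ell\cdot\uG_\ell$ is cut out by polynomials of bounded degree, and it contains $\bar\Gamma_\ell^{[d]}$ if $d$ is large.

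Conversely, fix $d$ and put $e=\dim\uG_\ell$. The space of polynomials of degree at most $d$ vanishing on $\bar\Gamma_\ell$ is defined over $\F_\ell$. If one of them did not vanish on $\uG_\ell$, then $\bar\Gamma_\ell\cap\uG_\ell(\F_\ell)$ would lie in a proper closed subset of $\uG_\ell$ of bounded degree. It would then have $O(\ell^{e-1})$ elements \cite[Lemma 1]{LW54}. For large $\ell$ this contradicts $|\uG_\ell(\F_\ell)|\ge(\ell-1)^e$. So the group $\bar\Gamma_\ell^{[d]}$ contains $\uG_\ell$ as well as $\bar\Gamma_\ell$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}
Since $\hG_\lambda$ meets every component of $\overline\bG_\lambda$, the two groups are equal once their dimensions are, and then $K_\lambda=\Kc$.

Suppose first that the system is $\Q_\ell$-valued. Let $\bG_\ell^{\mathrm{sc}}$ be the universal cover of the quotient of $\bG_\ell^\circ$ by its radical, and let $\Gamma_\ell^{\mathrm{sc}}\subset\bG_\ell^{\mathrm{sc}}(\Q_\ell)$ be the preimage of the image of $\Gamma_\ell\cap\bG_\ell^\circ$. This is a hyperspecial maximal compact subgroup for a set of $\ell$ of Dirichlet density one \cite[Theorem 3.17]{La95}. In the cases listed in (ii), it is hyperspecial for all large $\ell$ \cite{Wi02}, \cite[Theorem 1.3]{HL20}.

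Let $\ell$ be a large prime with this property, and let $u$ be the number of positive roots of $\bG_\ell^\circ$. The $\F_\ell$-points of the hyperspecial model, taken modulo their center, form a product $Q$ of nonabelian simple groups, and $\ell^u$ divides $|Q|$. As $Q$ has trivial center, it is a quotient of a closed subgroup of $\Gamma_\ell$. As $\ker(\Gamma_\ell\to\bar\Gamma_\ell)$ is pro-$\ell$, it is a subquotient of $\bar\Gamma_\ell$. In coordinates where $\bar\Gamma_\ell\subset\GL_n(\F_\ell)$, the group $\hG_\ell$ is defined over $\F_\ell$. The $\ell$-part of $|\hG_\ell(\F_\ell)|$ is $\ell^{u'}$, where $u'$ is the number of positive roots of $\hG{}_\ell^\circ$. So $u'\ge u$. The ranks agree by Theorem \ref{envelope}(i), hence so do the dimensions. This proves (ii), and (i) for $\Q_\ell$-valued systems.

In general, the character of $\rho_\lambda$ has values in $E_\lambda$ and the relevant Schur indices are at most $n$, so $\rho_\lambda^{\oplus n!}$ is realizable over $E_\lambda$. Restricting scalars and summing over $\lambda\mid\ell$ gives a $\Q_\ell$-valued compatible system $\{\rho'_\ell\}_\ell$ such that each $\rho_\lambda$ is a subrepresentation of $\rho'_\ell\otimes\Ql$. Apply \eqref{envs} to this system. For $\ell$ in a set of density one, we find that $\hG_\lambda$ is conjugate to $\bar r(\bar G')$, where $(G',r)$ belongs to a finite set and $r(G')$ is conjugate to $\bG_\lambda$. For large $\ell$ these groups have the same dimension, which proves (i).

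For (iii), let $T$ be a maximal torus of $\hG_\ell$; it is also maximal in $\overline\bG_\ell$. The groups $T\cap\hG{}_\ell^{\der}\subset T\cap\overline\bG{}_\ell^{\der}$ are maximal tori of the two derived groups. By Proposition \ref{agree} and Hui's equality of semisimple ranks (see \cite[Theorem 2.2(v)]{DH24}), they have the same dimension, so they coincide. The map in (iii) is thus an isomorphism on identity components. It is an isomorphism on component groups by Theorem \ref{main}.\qed

\section{Bounds for the exceptional primes}

\subsection{Small Frobenius elements outside a hypersurface}
We need a quantitative form of Lemma \ref{Xs}. Let $N$ be as in Theorem \ref{bound}, and let $M$ be a positive multiple of $N$.

\begin{lem}\label{faltings}
Let $L/K$ be a finite Galois extension that contains $\Kc$ and is unramified outside $M$. Let $s\in\Gal_K$, and let $f\in\Z[\alpha]$ be not identically zero on $X_s$. There are a Galois extension $L'/K$ containing $L$ and an element $s'\in\Gal(L'/K)$ agreeing with $s$ on $L$, such that:
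\begin{enumerate}[(i)]
\item $L'/K$ is unramified outside $M$, and its degree is bounded in terms of $n$, $\deg f$, $[E:\Q]$ and $[L:K]$;
\item $f(P_v)\neq0$ for every $v\nmid M$ whose Frobenius class in $\Gal(L'/K)$ is that of $s'$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\lambda_0\mid2$. Let $\phi:\Gal_K\to E_{\lambda_0}$ equal $f\circ\chi\circ\rho_{\lambda_0}$ on $s\Gal_L$ and zero elsewhere. This function is continuous and not identically zero. Let $V$ be the $E_{\lambda_0}$-span of its right translates. On each coset of $\Gal_L$, an element of $V$ is a polynomial of degree at most $n\deg f$ in the entries of $\rho_{\lambda_0}$. So $\dim V$ is bounded.

The functions in $V$ with integral values form a $\Gal_K$-stable lattice $\Lambda$. Let $L'$ be the compositum of $L$ and the field cut out by $\Lambda/\lambda_0\Lambda$. Its degree is bounded. Since $\Gal_L\cap\ker\rho_{\lambda_0}$ acts trivially on $V$, it is unramified outside $M$.

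Choose $s'\in s\Gal_L$ at which $|\phi|$ is maximal. Then $\phi/\phi(s')\in\Lambda$, so $\phi(s'y)/\phi(s')\equiv1\pmod{\lambda_0}$ for all $y\in\Gal_{L'}$. Thus $\phi$ has no zero on $s'\Gal_{L'}$, which gives (ii).
\end{proof}

The next lemma is a standard form of the effective Chebotarev theorem.

\begin{lem}\label{least}
Let $L/K$ be a Galois extension unramified outside $M$, with $[L:\Q]\le m$. Every conjugacy class of $\Gal(L/K)$ is the Frobenius class of a place $v\nmid M$ with $\Nm v\le M^c$, where $c$ depends only on $m$. If {\rm(Z)} holds, one can take $\Nm v\le(2\log M)^c$, where $c$ depends only on $m$ and $\beta$.
\end{lem}

\begin{proof}
We may take $M$ squarefree. A number field of bounded degree that is unramified outside $M$ has discriminant at most $M^{O(1)}$ in absolute value \cite[\S1]{Se81b}. Let $q$ be the least prime greater than $m$, and put $L''=L(\mu_q,M^{1/q})$. This field is Galois over $K$, has bounded degree, and is unramified outside $Mq$. Every place of $K$ dividing $M$ ramifies in it. By \cite[Theorem 1.1]{LMO79}, each conjugacy class of $\Gal(L''/K)$ is the Frobenius class of an unramified place of norm at most $2|d_{L''}|^A$, with $A$ absolute. This proves the first assertion.

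Assume (Z), and fix $b$ with $\max(\beta,1/2)<b<1$. Let $s\in\Gal(L/K)$ have fixed field $L^s$. A character $\psi$ of the cyclic group $\Gal(L/L^s)$ is a Hecke character of $L^s$ whose conductor has norm at most $|d_L|$. By (Z) and \cite[Proposition 5.7]{IK04}, the logarithmic derivative of its $L$-function is $O(\log(M(|\operatorname{Im}z|+2)))$ for $\operatorname{Re}z\ge b$, away from the possible pole at $z=1$. Integrate it against $x^z/(z(z+1))$ and move the contour to $\operatorname{Re}z=b$. For $x\ge2$ this gives
$$\sum_{\Nm\mathfrak p^j\le x}\psi(\mathfrak p)^j\Big(1-\frac{\Nm\mathfrak p^j}{x}\Big)\log\Nm\mathfrak p=\delta_\psi\frac x2+O(x^b\log M),$$
where $\delta_\psi$ is $1$ for the trivial character and $0$ otherwise. The terms with $j>1$, with $\mathfrak p$ of degree greater than one, or with $\mathfrak p\mid M$ can be absorbed in the error. Multiply by $\psi(s)^{-1}$ and sum over $\psi$. If $x^{1-b}$ is a large multiple of $\log M$, we find a degree one prime $\mathfrak p\nmid M$ of $L^s$ with norm at most $x$ and Frobenius element $s$. Take for $v$ the place of $K$ below $\mathfrak p$.
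\end{proof}

\subsection{Proof of Theorem \ref{bound}}
We use the notation of \S\ref{setup}. The constants $c_2,c_3$ below depend only on the data in the theorem. Put $B(M)=M$ in case (i) and $B(M)=2\log M$ in case (ii); in both cases $B(M)\ge2\log2>1$.

Let $L/K$ be a Galois extension of degree at most $c_0$ that contains $\Kc$ and is unramified outside $M$. Let $s\in\Gal(L/K)$, and let $f\in\Phi$ be not identically zero on $X_s$. Lemmas \ref{faltings} and \ref{least} give a place $v\nmid M$ with Frobenius class that of $s$, such that
$$f(P_v)\neq0,\qquad\Nm v\le B(M)^{c_2}.$$
The number $f(P_v)\in E$ is a fixed integral polynomial in the roots of $P_v$, so its height is $O(\log\Nm v)$. On the other hand, a nonzero element of $E$ that is not a unit at $\lambda$ has height at least $(\log\ell)/[E:\Q]$. Therefore
\begin{equation}\label{good}
\ell>B(M)^{c_3}\quad\Longrightarrow\quad\lambda\text{ is $L$-good}.
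\end{equation}

Apply \eqref{good} first with $L=\Kc$ and $M=N$. By Proposition \ref{criterion}(i), the field $K_\lambda$ contains $\Kc$ and has degree at most $c_0$ over $K$. Now apply \eqref{good} with $L=K_\lambda$. In case (i), Lemma \ref{inertia} allows us to take $M=N$. In case (ii) we take $M=N\ell$, and the inequality $\ell>(2\log(N\ell))^{c_3}$ follows from $\ell>(2\log N)^c$ when $c$ is large. In both cases $\lambda$ is $K_\lambda$-good, so $K_\lambda=\Kc$. Proposition \ref{criterion} then yields the conclusions of Theorem \ref{main} and of Theorem \ref{structure}(i).

For Theorem \ref{structure}(ii), it remains to consider the ramification of $K_\lambda=\Kc$ above $\ell$. There is none if $\ell\nmid N$, which is automatic in case (i). In case (ii), when $\ell\mid N$, the conclusion of Theorem \ref{structure}(ii) is to be read as the equality $K_\lambda=\Kc$ alone.

Finally, let the system arise from geometry as in \eqref{geom}, with $S$ containing the places of bad reduction, and put $w'=\max_i(w_i+|m_i|)$. For $\ell\nmid N$, the representation $\rho_\ell$ is crystalline above $\ell$ with Hodge--Tate weights in $[-w',w']$ \cite{Fa89}. So its tame inertia weights are bounded by $w'$ when also $\ell>2w'+1$ \cite{FL82}. Let $v\notin S$ and let $a$ be a root of $P_v$. By \cite{De74}, all complex conjugates of $a$ have the same absolute value, which is at most $(\Nm v)^{w'}$, and $(\Nm v)^{w'}a^{\pm1}$ are algebraic integers. Hence the hypotheses of the theorem hold with $w=2w'$.

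It remains to show that $X$ lies in a finite set depending only on $n$ and $w'$. We use Serre's argument for Frobenius tori \cite{Se81a}. Let $v\notin S$ have prime norm $p$, and let $a_1,\dots,a_n$ be the roots of $P_v$. They generate a field of degree at most $n!$ and are units away from $p$. At the places above $p$, their valuations, normalized so that $p$ has valuation $1$, lie in $[-w',w']$ and have denominators at most $n!$. A monomial $a^b=\prod a_j^{b_j}$ has the same absolute value at all archimedean places. By Kronecker's theorem, it is a root of unity if and only if its valuations above $p$ vanish.

So there are finitely many possibilities for the lattice of $b\in\Z^n$ such that $a^b$ is a root of unity. The sublattice where $a^b=1$ has bounded index, because fields of degree at most $n!$ contain boundedly many roots of unity. Hence the smallest algebraic subgroup $A_v\subset D_n$ containing $\operatorname{diag}(a_1,\dots,a_n)$ lies in a finite set depending only on $n$ and $w'$. We have $P_v\in\chi(A_v)\subset X$. The places of prime norm have density one, so these $P_v$ are Zariski dense in $X$. Thus $X=\bigcup_v\chi(A_v)$ has finitely many possibilities.\qed

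\begin{thebibliography}{BLGGT14}

\bibitem[BLGGT14]{BLGGT14} T. Barnet-Lamb, T. Gee, D. Geraghty, R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014), 501--609.

\bibitem[BGP19]{BGP19} G. B\"ockle, W. Gajda, S. Petersen, \emph{On the semisimplicity of reductions and adelic openness for $E$-rational compatible systems over global function fields}, Trans. Amer. Math. Soc. 372 (2019); arXiv:1901.03654.

\bibitem[BH26]{BH26} G. B\"ockle, C.-Y. Hui, \emph{On coefficients, potentially abelian quotients, and residual irreducibility of compatible systems}, arXiv:2602.16452.

\bibitem[BT71]{BT71} A. Borel, J. Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I}, Invent. Math. 12 (1971), 95--104.

\bibitem[CHT17]{CHT17} A. Cadoret, C.-Y. Hui, A. Tamagawa, \emph{Geometric monodromy -- semisimplicity and maximality}, Ann. of Math. 186 (2017), 205--236.

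\bibitem[DH24]{DH24} B. Dai, C.-Y. Hui, \emph{Comparison of component groups of $\ell$-adic and mod $\ell$ monodromy groups}, arXiv:2407.20907.

\bibitem[De74]{De74} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem[Fa83]{Fa83} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

\bibitem[Fa89]{Fa89} G. Faltings, \emph{Crystalline cohomology and $p$-adic Galois representations}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 25--80.

\bibitem[FL82]{FL82} J.-M. Fontaine, G. Laffaille, \emph{Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'ENS 15 (1982), 547--608.

\bibitem[Gu99]{Gu99} R. Guralnick, \emph{Small representations are completely reducible}, J. Algebra 220 (1999), 531--541.

\bibitem[Hu15]{Hu15} C.-Y. Hui, \emph{$\ell$-independence for compatible systems of (mod $\ell$) representations}, Compos. Math. 151 (2015), 1215--1241.

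\bibitem[Hu23]{Hu23} C.-Y. Hui, \emph{Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations}, J. Lond. Math. Soc. 108 (2023); arXiv:2208.04002.

\bibitem[HL20]{HL20} C.-Y. Hui, M. Larsen, \emph{Maximality of Galois actions for abelian and hyperk\"ahler varieties}, Duke Math. J. 169 (2020), 1163--1207.

\bibitem[IK04]{IK04} H. Iwaniec, E. Kowalski, \emph{Analytic number theory}, AMS Colloq. Publ. 53, 2004.

\bibitem[LMO79]{LMO79} J. Lagarias, H. Montgomery, A. Odlyzko, \emph{A bound for the least prime ideal in the Chebotarev density theorem}, Invent. Math. 54 (1979), 271--296.

\bibitem[LW54]{LW54} S. Lang, A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954), 819--827.

\bibitem[La95]{La95} M. Larsen, \emph{Maximality of Galois actions for compatible systems}, Duke Math. J. 80 (1995), 601--630.

\bibitem[LP92]{LP92} M. Larsen, R. Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. 107 (1992), 603--636.

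\bibitem[LP11]{LP11} M. Larsen, R. Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. 24 (2011), 1105--1158.

\bibitem[Li26]{Li26} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem[OA26]{OA26} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 2026, github.com/openai/math.

\bibitem[Se72]{Se72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

\bibitem[Se81a]{Se81a} J.-P. Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, \OE uvres IV, no. 133.

\bibitem[Se81b]{Se81b} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem[Se86]{Se86} J.-P. Serre, \emph{Lettre \`a Marie-France Vign\'eras du 10/2/1986}, \OE uvres IV, no. 137.

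\bibitem[St68]{St68} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80, 1968.

\bibitem[Ti79]{Ti79} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, part 1 (1979), 29--69.

\bibitem[We64]{We64} A. Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. 80 (1964), 149--157.

\bibitem[Wi02]{Wi02} J.-P. Wintenberger, \emph{D\'emonstration d'une conjecture de Lang dans des cas particuliers}, J. Reine Angew. Math. 553 (2002), 1--16.

\end{thebibliography}

\end{document}
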